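\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Holomorphic pinching, Chern numbers and Hermitian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a pinching theorem for the Chern holomorphic sectional curvature of an arbitrary compact Hermitian surface. If this curvature is positive and pointwise $0.51$-pinched, the surface is biholomorphic to $\CP^2$. If it is negative and pointwise $0.51$-pinched, the surface has ample canonical bundle and positive signature. Both statements fail at $1/2$, which we show is the exact threshold for locally conformal K\"ahler metrics. We also bound the torsion and the Miyaoka-Yau defect in terms of the pinching constant.
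\end{abstract}
\maketitle

\section{Introduction}

This paper deals with Hermitian metrics whose holomorphic sectional curvature is pinched. Let $(M,\om)$ be a connected Hermitian manifold and $R$ the curvature of its Chern connection. For a nonzero $X\in T^{1,0}M$ put
$$H(X)=R(X,\bar X,X,\bar X)/|X|^4.$$
Given $0<\delta\le1$, we call $H$ \emph{positively $\delta$-pinched} if for each $p\in M$ there is a number $\Lambda(p)>0$ with
$$\delta\Lambda(p)\le H(X)\le\Lambda(p),\qquad 0\ne X\in T^{1,0}_pM.$$
We call $H$ \emph{negatively $\delta$-pinched} if this holds for $-H$, and \emph{$\delta$-pinched} if it is one or the other. All pinching in this paper is thus pointwise.

For K\"ahler metrics the subject is classical. Positive $\delta$-pinching with $\delta>1/2$ makes the bisectional curvature positive (Berger \cite{Be}, Bishop-Goldberg \cite{BiG}), so a compact K\"ahler manifold with this property is $\CP^n$ by Mori \cite{Mo} and Siu-Yau \cite{SY}. Cao-Yang \cite{CY} treat pinching slightly below $1/2$. In negative curvature, Deraux-Seshadri \cite{DS} show that the ratios of Chern numbers are close to those of a ball quotient when the curvature is close to that of the ball.

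For Hermitian metrics, attention has been on constant $H$. Balas-Gauduchon \cite{BG} and Apostolov-Davidov-Mu\v{s}karov \cite{ADM} show that a compact Hermitian surface with pointwise constant $H$ is K\"ahler. Compact locally conformal K\"ahler manifolds with constant $H$ are handled by Chen-Chen-Nie \cite{CCN} and Huang-Wan \cite{HW}. Following work of Qin-Tian (see \cite{QT}), Wang-Zheng \cite{WZ} have recently proved in all dimensions that a compact Hermitian manifold with nonzero constant $H$ is K\"ahler. This leaves the question of stability: \emph{is there a pinching theorem for Hermitian metrics with some $\delta<1$, without any assumption on the torsion?} We know of no earlier result of this kind in any dimension $n\ge2$. The K\"ahler proof is not available, since $H$ does not control the bisectional curvature of a Hermitian metric.

We answer the question for surfaces, with a constant within $0.01$ of the best possible one.

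\begin{thm}\label{main}
Let $(M,\om)$ be a compact Hermitian surface.
\begin{itemize}
\item[(1)] If $H$ is positively $0.51$-pinched, then $M$ is biholomorphic to $\CP^2$.
\item[(2)] If $H$ is negatively $0.51$-pinched, then $K_M$ is ample and $c_1^2>2c_2$, that is, $M$ has positive signature.
\end{itemize}
\end{thm}

The surface is not assumed to carry any K\"ahler metric. A product of two compact curves with the same nonzero constant curvature is $1/2$-pinched and has signature zero, so both parts are false with $1/2$ in place of $0.51$. Weaker pinching still restricts the surface.

\begin{thm}\label{weak}
Let $(M,\om)$ be a compact Hermitian surface.
\begin{itemize}
\item[(1)] If $H$ is $3/7$-pinched, then $M$ is projective and $3c_1^2>2c_2$. It is rational when $H>0$ and has ample canonical bundle when $H<0$.
\item[(2)] If $H$ is $1/2$-pinched, then $15c_1^2\ge26c_2$. When moreover $H>0$, $M$ is $\CP^2$ or a Hirzebruch surface.
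\end{itemize}
\end{thm}

The next result says that the metric is nearly K\"ahler when $\delta$ is near $1$. Here $\tau$ is the torsion $1$-form, which on a surface vanishes exactly when $\om$ is K\"ahler. Throughout the paper we write
$$q=\frac{(1-\delta)^2}{\delta}.$$

\begin{thm}\label{stab}
Let $(M,\om)$ be a compact Hermitian surface whose $H$ is $\delta$-pinched, $1/2\le\delta\le1$. Then
$$\frac1{\operatorname{Vol}(M)}\int_M|\tau|^2dv\le9\,q^{1/3}\max|H|,\qquad 0\le3c_2-c_1^2\le12\,q^{2/3}c_1^2.$$
\end{thm}

For locally conformal K\"ahler metrics we obtain the sharp constant together with the borderline case.

\begin{thm}\label{lck}
Let $(M,\om)$ be a compact locally conformal K\"ahler surface whose $H$ is $1/2$-pinched. Then $c_1^2\ge2c_2$. Equality holds if and only if $\om$ is K\"ahler and is locally a product of two curves with the same constant curvature. In particular, if $H>0$, then either $M$ is biholomorphic to $\CP^2$, or $(M,\om)$ is a product of two round spheres of the same radius.
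\end{thm}

The proofs rest on two formulae for the Chern numbers (Proposition \ref{chern}). Chern-Weil integrals on Hermitian surfaces are already used in the constant case in \cite{BG} and \cite{ADM}; see also \cite{JY} for recent work on quadratic Chern forms of Hermitian metrics. Their integrands contain derivatives of the torsion, on which $H$ gives no pointwise information. The worst term is the product of the average of $H$ with the difference of the two scalar curvatures. In \cite{CCN}, the relations among the Chern-Ricci forms are combined with the closedness of the first one to constrain the scalar curvatures when $H$ is pointwise constant. We use this device in an integrated form, valid for every Hermitian surface, which gives a quadratic expression $Z$ in the curvature with integral zero. After a suitable multiple of $Z$ is subtracted, the derivatives of the torsion can be absorbed into squares.

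\begin{remk}
Two questions remain open. We do not know whether Theorem \ref{main} holds for every $\delta>1/2$. By Theorems \ref{weak} and \ref{lck}, a counterexample with $H>0$ would be a metric on a Hirzebruch surface which is not locally conformal K\"ahler. Also, our argument is special to surfaces and gives no pinching theorem for $n\ge3$.
\end{remk}

In section 2 we decompose the Chern curvature of a surface and compute the Chern numbers. Theorems \ref{main}, \ref{weak} and \ref{stab} are proved in section 3. Section 4 contains the proof of Theorem \ref{lck} and some examples.

\section{Chern curvature and Chern numbers}

In this section $(M,\om)$ is a compact Hermitian surface with no condition on its curvature. General references are \cite{G} and \cite[Section 2]{CCN}. We derive the identities we need, in order to fix the constants. Functions are integrated against $dv=\om^2/2$.

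\subsection{Torsion and Chern-Ricci forms}

Write $\om=\ii g_{i\bar j}dz^i\wedge d\bar z^j$, with summation over repeated Latin indices. The Chern connection, its curvature and its torsion $1$-form are given by
$$\Gamma_{ik}^p=g^{p\bar l}\pa_ig_{k\bar l},\qquad R_{i\bar jk\bar l}=-g_{p\bar l}\,\pa_{\bar j}\Gamma_{ik}^p,\qquad\tau=(\Gamma_{ik}^k-\Gamma_{ki}^k)\,dz^i.$$
In dimension two,
\begin{equation}\label{lee}
d\om=(\tau+\bar\tau)\wedge\om.
\end{equation}
We identify a matrix $(\alpha_{i\bar j})$ with the form $\ii\alpha_{i\bar j}dz^i\wedge d\bar z^j$. We use the first and fourth Chern-Ricci forms
$$\rho^{(1)}_{i\bar j}=g^{k\bar l}R_{i\bar jk\bar l}=-\pa_{\bar j}\Gamma^k_{ik},\qquad\rho^{(4)}_{i\bar j}=g^{k\bar l}R_{k\bar ji\bar l}=-\pa_{\bar j}\Gamma^k_{ki}.$$
The form $\rho^{(1)}$ is real and closed, and it represents $2\pi c_1(M)$. Subtracting the two expressions, we get
\begin{equation}\label{ricci}
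\rho^{(1)}-\rho^{(4)}=\ii\,\dbar\tau.
\end{equation}
The scalar curvatures $s=\tr_\om\rho^{(1)}$ and $\hat s=\tr_\om\rho^{(4)}$ are real. We put
$$\sigma=s-\hat s.$$

\subsection{Components of the curvature}

Fix a unitary frame at a point. Let $P_0$ be the $2\times2$ identity matrix and $P_1,P_2,P_3$ the Pauli matrices. The latter are Hermitian and trace-free, have square $P_0$, and satisfy $P_1P_2=-P_2P_1=\ii P_3$ and its cyclic permutations. For $u_0\in\mathbb R$ and $u\in\mathbb R^3$, let $[u_0;u]$ denote the real $(1,1)$-form with matrix $\sum_{\mu=0}^3u_\mu P_\mu$. Polarizing the identity $\alpha\wedge\alpha=2\det(\alpha_{i\bar j})\,dv$ gives
\begin{equation}\label{wedge}
[u_0;u]\wedge[u_0';u']=2\big(u_0u_0'-\ip{u}{u'}\big)\,dv.
\end{equation}

Since $\overline{R_{i\bar jk\bar l}}=R_{j\bar il\bar k}$, there are unique real numbers $r_{\mu\nu}$ with
\begin{equation}\label{pauli}
R_{i\bar jk\bar l}=\sum_{\mu,\nu=0}^3r_{\mu\nu}(P_\mu)_{ij}(P_\nu)_{kl}.
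\end{equation}
Put $t=r_{11}+r_{22}+r_{33}$. We define a number $h$, vectors $m,b,a\in\mathbb R^3$ and a trace-free symmetric $3\times3$ matrix $W$ by
\begin{gather*}
h=r_{00}+\frac t3,\qquad m_\mu=r_{\mu0}+r_{0\mu},\qquad b_\mu=r_{\mu0}-r_{0\mu},\\
a=(r_{23}-r_{32},\ r_{31}-r_{13},\ r_{12}-r_{21}),\qquad W_{\mu\nu}=\frac{r_{\mu\nu}+r_{\nu\mu}}2-\frac t3\delta_{\mu\nu},
\end{gather*}
where $1\le\mu,\nu\le3$. A change of unitary frame acts on the indices $1,2,3$ by a rotation. Hence $h$, $|W|^2=\sum W_{\mu\nu}^2$ and the inner products among $m,b,a$ are smooth functions on $M$.

For a unit vector $X$ put $x_\mu=(P_\mu)_{ij}X^i\bar X^j$, $1\le\mu\le3$. Then $X\mapsto x$ is the Hopf map onto the unit sphere of $\mathbb R^3$.

\begin{lem}\label{comp}
With this notation,
\begin{gather}
H(X)=h+\ip{m}{x}+\ip{Wx}{x},\label{H}\\
r_{00}=\frac34h+\frac18\sigma,\qquad t=\frac34h-\frac38\sigma,\label{rt}\\
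\rho^{(1)}=\Big[\frac32h+\frac14\sigma;\ m+b\Big],\qquad\ii\,\dbar\tau=\Big[\frac12\sigma;\ b\Big]+\ii\,[0;a].\label{forms}
\end{gather}
\end{lem}

\begin{proof}
Evaluating \eqref{pauli} on $(X,\bar X,X,\bar X)$ gives \eqref{H}. Contracting \eqref{pauli}, we find that the matrices of $\rho^{(1)}$ and $\rho^{(4)}$ are, respectively,
\begin{align*}
2\sum_{\mu=0}^3r_{\mu0}P_\mu&=2r_{00}P_0+\sum_{\mu=1}^3(m_\mu+b_\mu)P_\mu,\\
\sum_{\mu,\nu=0}^3r_{\mu\nu}P_\nu P_\mu&=(r_{00}+t)P_0+\sum_{\mu=1}^3(m_\mu-\ii a_\mu)P_\mu.
\end{align*}
Taking traces gives $\sigma=2(r_{00}-t)$. Together with the definition of $h$, this yields \eqref{rt}. Now \eqref{forms} follows from \eqref{ricci}.
\end{proof}

So $H$ determines $h$, $m$ and $W$, while $\sigma$, $b$ and $a$ are the components of $\dbar\tau$.

\subsection{Integral formulae}

We introduce the function
\begin{equation}\label{Zdef}
Z=\frac32h\sigma+\frac14\sigma^2-2\ip{m}{b}-2|b|^2.
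\end{equation}
The first of the following three identities is due to Gauduchon \cite{G}.

\begin{lem}\label{stokes}
On a compact Hermitian surface,
\begin{gather}
\int_M\sigma=\int_M|\tau|^2,\label{s1}\\
\int_M|b|^2=\int_M\Big(\frac14\sigma^2+|a|^2\Big),\label{s2}\\
\int_MZ=0.\label{s3}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{wedge} and \eqref{forms}, $\ii\,\dbar\tau\wedge\om=\sigma\,dv$. By \eqref{lee},
$$d(\ii\,\tau\wedge\om)=\ii\,\dbar\tau\wedge\om-\ii\,\tau\wedge\bar\tau\wedge\om=(\sigma-|\tau|^2)\,dv,$$
which proves \eqref{s1}. For reasons of type,
$$(\ii\,\dbar\tau)^2=(\ii\,d\tau)^2,\qquad\rho^{(1)}\wedge\ii\,\dbar\tau=\rho^{(1)}\wedge\ii\,d\tau.$$
Both forms are exact, the second because $\rho^{(1)}$ is closed. By \eqref{wedge} and \eqref{forms}, their real parts are $2(\frac14\sigma^2-|b|^2+|a|^2)\,dv$ and $Z\,dv$. This proves \eqref{s2} and \eqref{s3}.
\end{proof}

\begin{prop}\label{chern}
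Let $(M,\om)$ be a compact Hermitian surface. Then
\begin{align}
4\pi^2c_1^2&=\int_M\Big(\frac92h^2-2|m|^2-\frac18\sigma^2-2\ip{m}{b}\Big),\label{E1}\\
4\pi^2(c_1^2-2c_2)&=\int_M\Big(\frac32h^2-4|W|^2+\frac18\sigma^2-2\ip{m}{b}\Big).\label{E2}
\end{align}
\end{prop}

\begin{proof}
By \eqref{wedge} and \eqref{forms},
$$4\pi^2c_1^2=\int_M\rho^{(1)}\wedge\rho^{(1)}=\int_M\Big(\frac92h^2+\frac32h\sigma+\frac18\sigma^2-2|m+b|^2\Big).$$
Subtracting $Z$ from the integrand gives \eqref{E1}.

Let $\Theta$ be the matrix of $(1,1)$-forms whose $(k,l)$ entry has coefficients $R_{i\bar jk\bar l}$ in a unitary frame. Chern-Weil theory gives $4\pi^2(c_1^2-2c_2)=\int_M\tr(\Theta\wedge\Theta)$. By \eqref{pauli}, $\Theta=\sum_{\nu=0}^3\Omega_\nu P_\nu$ with $\Omega_\nu=[r_{0\nu};(r_{1\nu},r_{2\nu},r_{3\nu})]$. Since $\tr(P_\mu P_\nu)=2\delta_{\mu\nu}$,
$$\tr(\Theta\wedge\Theta)=2\sum_{\nu=0}^3\Omega_\nu\wedge\Omega_\nu=4\Big(r_{00}^2+\sum_{\mu=1}^3(r_{0\mu}^2-r_{\mu0}^2)-\sum_{\mu,\nu=1}^3r_{\mu\nu}^2\Big)dv.$$
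The two sums in the last bracket equal $-\ip{m}{b}$ and $\frac13t^2+|W|^2+\frac12|a|^2$. Inserting \eqref{rt} and then using \eqref{s2}, we obtain
\begin{align*}
4\pi^2(c_1^2-2c_2)&=\int_M\Big(\frac32h^2+\frac32h\sigma-\frac18\sigma^2-4\ip{m}{b}-4|W|^2-2|a|^2\Big)\\
&=\int_M\Big(\frac32h^2+\frac32h\sigma+\frac38\sigma^2-4\ip{m}{b}-4|W|^2-2|b|^2\Big).
\end{align*}
Subtracting $Z$ from the integrand gives \eqref{E2}.
\end{proof}

\section{Surfaces with pinched holomorphic sectional curvature}

We first turn the pinching into a bound for $m$ and $W$. Then we combine Proposition \ref{chern} with three different multiples of \eqref{s3}.

\begin{lem}\label{alg}
If $H$ is $\delta$-pinched, then $h$ has no zero and
\begin{equation}\label{pinch}
|m|^2+|W|^2\le\frac34\,q\,h^2.
\end{equation}
Suppose that $\delta=1/2$, and that at some point $m=0$ and equality holds. Then the eigenvalues of $h\,\mathrm{Id}+W$ at that point are $\frac32h,\frac34h,\frac34h$.
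\end{lem}

\begin{proof}
The assertions concern only the function \eqref{H} on the unit sphere, and they are unaffected by a change of its sign. So we may assume $\delta\Lambda\le H\le\Lambda$. Let $v_1,v_2,v_3$ be orthonormal eigenvectors of $W$, with eigenvalues $w_1,w_2,w_3$. At the six points $x=\pm v_\mu$, the function $H$ takes the values $h+w_\mu\pm\ip{m}{v_\mu}$. These six numbers have mean $h$ and variance $\frac13(|m|^2+|W|^2)$. In particular $h>0$. Averaging the inequality $(H-\delta\Lambda)(\Lambda-H)\ge0$ over the six points, we get
$$\frac13\big(|m|^2+|W|^2\big)\le(h-\delta\Lambda)(\Lambda-h)=\frac q4h^2-\delta\Big(\Lambda-\frac{1+\delta}{2\delta}h\Big)^2.$$
This proves \eqref{pinch}. In the stated equality case, $\Lambda=\frac32h$ and each $h+w_\mu$ is $\Lambda$ or $\Lambda/2$. As their mean is $h$, exactly one of them is $\Lambda$.
\end{proof}

We will use the following known facts about a compact complex surface $M$. The first four are in \cite[Chapters V--VII]{BHPV}, where (F1) and (F2) are read off from the Enriques-Kodaira classification.
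\begin{itemize}
\item[(F1)] If $c_2<0$, then $M$ arises by $k\ge0$ blow-ups from a ruled surface over a curve of genus $\gamma\ge2$. In that case $c_1^2=8(1-\gamma)-k$ and $c_2=4(1-\gamma)+k$.
\item[(F2)] If $c_1^2>0$, then $M$ is projective, and it is rational or of general type.
\item[(F3)] A rational surface is simply connected and has $c_1^2+c_2=12$ and $c_2\ge3$. It is $\CP^2$ if $c_2=3$ and a Hirzebruch surface if $c_2=4$.
\item[(F4)] A surface of general type satisfies the Bogomolov-Miyaoka-Yau inequality $c_1^2\le3c_2$. Its canonical bundle is ample if it contains no rational curve.
\item[(F5)] If $M$ has a Hermitian metric with $H>0$, its Kodaira dimension is $-\infty$ (Yang \cite{Y}). If it has one with $H<0$, it is Kobayashi hyperbolic and so contains no rational curve (see \cite{Ko}).
\end{itemize}

\begin{prop}\label{ineq}
Let $(M,\om)$ be a compact Hermitian surface whose $H$ is $\delta$-pinched. Then
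\begin{align}
4\pi^2(3c_1^2-2c_2)&\ge\Big(\frac{12}5-3q\Big)\int_Mh^2,\label{I1}\\
4\pi^2(c_1^2-2c_2)&\ge\frac{231-486q}{160}\int_Mh^2.\label{I2}
\end{align}
\end{prop}

\begin{proof}
Add twice \eqref{E1} to \eqref{E2} and subtract $3Z$ from the integrand. This gives
$$4\pi^2(3c_1^2-2c_2)=\int_M\Big(\frac{21}2h^2-\frac92h\sigma-\frac78\sigma^2+6|b|^2-4|m|^2-4|W|^2\Big).$$
By \eqref{s2}, $\int_M6|b|^2\ge\int_M\frac32\sigma^2$. Also
$$\frac{21}2h^2-\frac92h\sigma+\frac58\sigma^2=\frac{12}5h^2+\frac58\Big(\sigma-\frac{18}5h\Big)^2.$$
Hence \eqref{I1} follows from \eqref{pinch}.

Next subtract $Z/10$ from the integrand of \eqref{E2}. We get
\begin{align*}
4\pi^2(c_1^2-2c_2)&=\int_M\Big(\frac32h^2-4|W|^2+\frac1{10}\sigma^2-\frac3{20}h\sigma+\frac15|b|^2-\frac95\ip{m}{b}\Big)\\
&=\int_M\Big(\frac{231}{160}h^2-4|W|^2-\frac{81}{20}|m|^2+\frac1{10}\Big(\sigma-\frac34h\Big)^2+\frac15\Big|b-\frac92m\Big|^2\Big).
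\end{align*}
By \eqref{pinch},
$$4|W|^2+\frac{81}{20}|m|^2\le\frac{81}{20}\cdot\frac34\,qh^2=\frac{486}{160}\,qh^2,$$
which proves \eqref{I2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
(1) For $\delta=3/7$ we have $q=16/21<4/5$, so $3c_1^2>2c_2$ by \eqref{I1}. If $c_2$ were negative, (F1) would give $3c_1^2-2c_2=16(1-\gamma)-5k<0$. Thus $c_2\ge0$ and $c_1^2>0$. By (F2), $M$ is projective, and it is rational or of general type. If $H>0$, then $M$ is rational by (F5). If $H<0$, then $M$ contains no rational curve. It is therefore of general type, and $K_M$ is ample by (F4).

(2) For $\delta=1/2$ we have $q=1/2$, and Proposition \ref{ineq} reads
\begin{equation}\label{half}
4\pi^2(3c_1^2-2c_2)\ge\frac9{10}\int_Mh^2,\qquad4\pi^2(c_1^2-2c_2)\ge-\frac3{40}\int_Mh^2.
\end{equation}
Adding twelve times the second inequality to the first gives $15c_1^2\ge26c_2$. If $H>0$, then $M$ is rational by (1). Substituting $c_1^2=12-c_2$, we get $41c_2\le180$. So $c_2\le4$, and (F3) applies.
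\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $\delta=0.51$ we have $q=2401/5100<0.471$, so $486q<229$. By \eqref{I2}, $c_1^2>2c_2$. Equivalently, the signature $\frac13(c_1^2-2c_2)$ is positive. Since $H$ is also $3/7$-pinched, Theorem \ref{weak}(1) applies. If $H<0$, it shows that $K_M$ is ample. If $H>0$, it shows that $M$ is rational. Then $12-c_2>2c_2$, so $c_2=3$ and $M$ is $\CP^2$ by (F3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
By Theorem \ref{weak}(1), $M$ is rational or of general type. In both cases $c_1^2\le3c_2$, by (F3) and (F4). Subtracting three times \eqref{E2} from \eqref{E1}, we obtain
\begin{equation}\label{MY}
8\pi^2(3c_2-c_1^2)=\int_M\Big(12|W|^2-2|m|^2-\frac12\sigma^2+4\ip{m}{b}\Big).
\end{equation}
We claim that
\begin{equation}\label{claim}
8\pi^2(3c_2-c_1^2)+\frac18\int_M\sigma^2\le9\,q^{2/3}\int_Mh^2.
\end{equation}

If $q=0$, then $m=0$ and $W=0$ by \eqref{pinch}, and the claim follows from \eqref{MY}. Otherwise $0<q\le1/2$. Put $\lambda=q^{1/3}/4\in(0,1/2)$ and add $2\lambda Z$ to the integrand of \eqref{MY}. The integrand becomes
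$$12|W|^2-2|m|^2-\frac{1-\lambda}2\sigma^2+3\lambda h\sigma+4(1-\lambda)\ip{m}{b}-4\lambda|b|^2.$$
We have $\frac{1-\lambda}2\ge\frac14$ and
$$3\lambda h\sigma\le\frac18\sigma^2+18\lambda^2h^2,\qquad4(1-\lambda)\ip{m}{b}-4\lambda|b|^2\le\frac1\lambda|m|^2.$$
So the left side of \eqref{claim} is at most $\int_M(12|W|^2+\lambda^{-1}|m|^2+18\lambda^2h^2)$. Since $q^{1/3}<4/5$, both $12$ and $\lambda^{-1}$ are at most $10q^{-1/3}$. By \eqref{pinch}, the last integrand is at most $(\frac{15}2+\frac98)q^{2/3}h^2$. This proves the claim.

Both terms on the left of \eqref{claim} are nonnegative, and $|h|\le\max|H|$. By \eqref{s1} and the Cauchy-Schwarz inequality,
$$\Big(\int_M|\tau|^2\Big)^2\le\operatorname{Vol}(M)\int_M\sigma^2\le72\,q^{2/3}\operatorname{Vol}(M)^2\max|H|^2.$$
This gives the first estimate. By \eqref{half} and $c_2\ge c_1^2/3$,
$$9\int_Mh^2\le40\pi^2(3c_1^2-2c_2)\le\frac{280}3\pi^2c_1^2.$$
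Then \eqref{claim} yields $3c_2-c_1^2\le\frac{35}3q^{2/3}c_1^2$, which gives the second estimate.
\end{proof}

\begin{remk}
Apart from the sign of $H$, these proofs use only the integral of \eqref{pinch}. So in Theorems \ref{main}, \ref{weak} and \ref{stab}, $\delta$-pinching can be weakened to the assumption that $H$ has a strict sign and
$$\int_M\big(|m|^2+|W|^2\big)\le\frac34\,q\int_Mh^2.$$
\end{remk}

\section{Locally conformal K\"ahler surfaces}

By \eqref{lee}, a Hermitian surface is locally conformal K\"ahler exactly when its Lee form $\tau+\bar\tau$ is closed. In this case the signature has a simpler expression.

\begin{prop}\label{lckf}
Let $(M,\om)$ be a compact locally conformal K\"ahler surface. Then
$$4\pi^2(c_1^2-2c_2)=\int_M\Big(\frac32h^2-4|W|^2-4|m|^2\Big)+\int_M\Big(2|m|^2+\frac12|b-2m|^2\Big).$$
\end{prop}

\begin{proof}
By \eqref{forms}, the $(1,1)$-part of $d(\tau+\bar\tau)$ is $2[0;a]$. Hence $a=0$, and \eqref{s2} becomes
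\begin{equation}\label{sb}
\int_M\sigma^2=4\int_M|b|^2.
\end{equation}
Insert this in \eqref{E2} and complete the square.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lck}]
By \eqref{pinch} with $q=1/2$, the first integrand in Proposition \ref{lckf} is nonnegative. So $c_1^2\ge2c_2$.

Assume that equality holds. Then $m=b=0$, and \eqref{pinch} is an equality everywhere. By \eqref{sb} and \eqref{s1}, $\sigma=0$ and $\tau=0$, so $\om$ is K\"ahler. By \eqref{forms}, $\rho^{(1)}=\frac32h\,\om$. As this form is closed, $\kappa=\frac32h$ is a nonzero constant.

By Lemma \ref{alg}, the eigenvalues of $h\,\mathrm{Id}+W$ are $\kappa,\kappa/2,\kappa/2$ at every point. The first is simple, and every rotation of $\mathbb R^3$ is induced by a change of unitary frame. So near any point there is a smooth unitary frame $e_1,e_2$ in which $(0,0,1)$ is an eigenvector for $\kappa$. Since $x_3=|X^1|^2-|X^2|^2$, for unit $X$ we have
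$$H(X)=\frac\kappa2(1+x_3^2)=\kappa\big(|X^1|^4+|X^2|^4\big).$$
The curvature of a K\"ahler metric is determined by $H$. Hence $R_{1\bar11\bar1}=R_{2\bar22\bar2}=\kappa$, and all other components vanish. In other words,
$$\Theta=\kappa\operatorname{diag}(\om_1,\om_2),\qquad\om_1=\ii\,\varphi^1\wedge\bar\varphi^1,\quad\om_2=\ii\,\varphi^2\wedge\bar\varphi^2,$$
where $\varphi^1,\varphi^2$ is the dual coframe.

Let $\vartheta$ be an off-diagonal entry of the connection matrix in this frame. The corresponding entry of the second Bianchi identity is $\kappa\,\vartheta\wedge(\om_1-\om_2)=0$. The $2$-form $\om_1-\om_2$ is nondegenerate, so $\vartheta=0$. Thus the line fields spanned by $e_1$ and $e_2$ are parallel, and $\om$ is locally a product of two curves of curvature $\kappa$. Conversely, such a local product has $\tr(\Theta\wedge\Theta)=0$, and so $c_1^2=2c_2$.

Finally let $H>0$. Then $M$ is rational by Theorem \ref{weak}(1). If $c_1^2>2c_2$, it is $\CP^2$ by (F3). Otherwise $(M,\om)$ is a simply connected local product as above, with $\kappa>0$. By the de Rham decomposition theorem, it is a product of two round spheres of the same radius.
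\end{proof}

We end with three examples, which also serve as checks on the constants in Proposition \ref{chern}.

\begin{exam}
Let $\om=\ii\pa\dbar\log(1+|z|^2)$ be the Fubini-Study metric on $\CP^2$. Then $h=2$, the volume is $2\pi^2$, and $m,W,\sigma,b$ vanish. Proposition \ref{chern} gives $c_1^2=9$ and $c_1^2-2c_2=3$. Every Hermitian metric that is $C^2$-close to $\om$ satisfies the hypothesis of Theorem \ref{main}. So for $\delta<1$ one cannot conclude that the metric itself is K\"ahler.
\end{exam}

\begin{exam}
On a product of two compact curves of constant curvature $\kappa\ne0$, we have $H=\frac\kappa2(1+x_3^2)$. This is $1/2$-pinched, with $h=\frac23\kappa$, $|W|^2=\frac16\kappa^2$, $m=b=0$ and $\sigma=0$. The integrand of \eqref{E2} vanishes. Hence the constant in Theorem \ref{main} cannot be lowered to $1/2$ for either sign.
\end{exam}

\begin{exam}
Consider the Hopf surface $(\mathbb C^2\setminus\{0\})/(z\sim2z)$ with $g_{i\bar j}=|z|^{-2}\delta_{ij}$. In a unitary frame with $e_1$ radial, the nonzero components of the curvature are $R_{2\bar21\bar1}=R_{2\bar22\bar2}=1$. Then $h=\frac12$, $\sigma=1$, $m=b$, $|m|=\frac12$ and $W=0$. The function $Z$ and the integrands of \eqref{E1} and \eqref{E2} all vanish. Here $0\le H\le1$ and both bounds are attained at every point. So in Theorem \ref{weak}(1) the pinching cannot be replaced by $H\ge0$ and $h>0$.
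\end{exam}

\begin{thebibliography}{99}

\bibitem{ADM} V. Apostolov, J. Davidov and O. Mu\v{s}karov, \emph{Compact self-dual Hermitian surfaces}, Trans. Amer. Math. Soc. 348 (1996), 3051--3063.

\bibitem{BG} A. Balas and P. Gauduchon, \emph{Any Hermitian metric of constant non-positive (Hermitian) holomorphic sectional curvature on a compact complex surface is K\"ahler}, Math. Z. 190 (1985), 39--43.

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{Be} M. Berger, \emph{Pincement riemannien et pincement holomorphe}, Ann. Scuola Norm. Sup. Pisa (3) 14 (1960), 151--159.

\bibitem{BiG} R. L. Bishop and S. I. Goldberg, \emph{On the second cohomology group of a Kaehler manifold of positive curvature}, Proc. Amer. Math. Soc. 16 (1965), 119--122.

\bibitem{CY} X. Cao and B. Yang, \emph{A note on the almost-one-half holomorphic pinching}, C. R. Math. Acad. Sci. Paris 355 (2017).

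\bibitem{CCN} H. Chen, L. Chen and X. Nie, \emph{Chern-Ricci curvatures, holomorphic sectional curvature and Hermitian metrics}, Sci. China Math. 64 (2021), 763--780.

\bibitem{DS} M. Deraux and H. Seshadri, \emph{Almost quarter-pinched K\"ahler metrics and Chern numbers}, Proc. Amer. Math. Soc. 139 (2011), 2571--2576.

\bibitem{G} P. Gauduchon, \emph{La $1$-forme de torsion d'une vari\'et\'e hermitienne compacte}, Math. Ann. 267 (1984), 495--518.

\bibitem{HW} Z. Huang and X. Wan, \emph{Compact locally conformal K\"ahler manifolds with constant Chern holomorphic sectional curvature}, arXiv:2606.24425.

\bibitem{Ko} S. Kobayashi, \emph{Hyperbolic complex spaces}, Springer, 1998.

\bibitem{Mo} S. Mori, \emph{Projective manifolds with ample tangent bundles}, Ann. of Math. (2) 110 (1979), 593--606.

\bibitem{QT} X. Qin and Y. Tian, \emph{Chern holomorphic sectional curvature: canonical ampleness, rigidity, and flatness counterexamples}, arXiv:2609.25762.

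\bibitem{SY} Y.-T. Siu and S.-T. Yau, \emph{Compact K\"ahler manifolds of positive bisectional curvature}, Invent. Math. 59 (1980), 189--204.

\bibitem{WZ} Q. Wang and F. Zheng, \emph{Compact Hermitian manifolds of nonzero constant Chern holomorphic sectional curvature are K\"ahler}, arXiv:2612.20899.

\bibitem{JY} J. Yang, \emph{Quadratic Chern forms and rigidity of Hermitian metrics}, arXiv:2611.39401.

\bibitem{Y} X. Yang, \emph{Hermitian manifolds with semi-positive holomorphic sectional curvature}, Math. Res. Lett. 23 (2016), 939--952.

\end{thebibliography}
\end{document}
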